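\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\hod}{HOD}
\DeclareMathOperator{\od}{OD}
\DeclareMathOperator{\interior}{Int}
\newcommand{\restrict}{\!\upharpoonright\!}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\D}{\mathcal D}

\title[Ultrafilters and complete Mammen spaces]{Ultrafilters and complete Mammen spaces in the first Cohen model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
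We give a simple proof of the theorem of Mammen and T\"ornquist that in the first Cohen model every perfect topology extends to a maximal perfect topology, so that the model contains a complete Mammen space with countable universe.

The topological part is a short argument in ZF, which shows that this extension principle is equivalent to the ultrafilter lemma. This also answers a question of Mammen and T\"ornquist. For the set-theoretic part, we give a short proof of the Halpern--L\'evy theorem that the ultrafilter lemma holds in the model. Its only combinatorial tools are the pigeonhole principle and the ordinary $\Delta$-system lemma.
\end{abstract}

\maketitle

\section{Introduction}

The psychologist Jens Mammen describes how a mind organizes the objects around it by means of two kinds of categories: \emph{sense categories}, which group objects by their perceived qualities, and \emph{choice categories}, which pick out particular objects. In \cite{MT}, Mammen and T\"ornquist study his axioms in the following form.

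\begin{definition}\label{d.mammen}
A topology is \emph{perfect} if all its non-empty open sets are infinite. A \emph{Mammen space} $(U,\mathcal S,\mathcal C)$ consists of a non-empty set $U$, the \emph{universe}, and two families $\mathcal S,\mathcal C$ of subsets of $U$ such that:
\begin{enumerate}
\item $\mathcal S$ is a perfect Hausdorff topology;
\item $\mathcal C$ has a non-empty member and is closed under binary unions and intersections, and each of its non-empty members includes a singleton belonging to $\mathcal C$;
\item $\mathcal S\cap\mathcal C=\{\emptyset\}$, and $S\cap C\in\mathcal C$ for all $S\in\mathcal S$ and $C\in\mathcal C$.
\end{enumerate}
The space is \emph{complete} if each subset of $U$ is the union of a member of $\mathcal S$ and a member of $\mathcal C$.
\end{definition}

Hoffmann-J{\o}rgensen constructed complete Mammen spaces from \emph{maximal perfect topologies}, that is, perfect topologies with no strictly finer perfect topology. These exist by Zorn's lemma \cite{Hewitt}, and he conjectured that the existence of a complete Mammen space implies the Axiom of Choice (see \cite{MT} for the history). The main theorem of \cite{MT} refutes the conjecture, since Choice fails in the first Cohen model:

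\begin{thmA}[Mammen--T\"ornquist]
The first Cohen model $\hod^{V[G]}(A)$ satisfies that each perfect topology is contained in a maximal perfect topology on the same set, and that there is a complete Mammen space with countable universe.
\end{thmA}

Our aim is to prove Theorem A more simply. The argument in \cite{MT} adapts Repick\'y's proof \cite{Repicky} of the theorem of Halpern and L\'evy \cite{HaLe} that the model satisfies the \emph{ultrafilter lemma}: every filter on a set extends to an ultrafilter. It handles topologies and Cohen reals together, by an induction on the number of parameters in a definition. (Two of its steps appear to need further justification; see Remark \ref{r.compare}.) We separate the two subjects:

\begin{thmB}[ZF]
The ultrafilter lemma holds if and only if every perfect topology extends to a maximal perfect topology.
\end{thmB}

The ultrafilter lemma is equivalent to the compactness theorem of first order logic, so Theorem B, with Corollary \ref{c.mammen} below, answers both parts of \cite[Question 2]{MT} affirmatively.

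For a reader who knows the Halpern--L\'evy theorem, the forward direction of Theorem B replaces the whole argument of \cite[Section 5]{MT} by a page of elementary topology. The reverse direction shows that any proof of Theorem A also proves the Halpern--L\'evy theorem. So that this part of the work is not left to a citation, we prove it in full in Section \ref{s.A}. There all parameters are treated at once, and forcing is used only in the few lines which prove the usual continuity lemma. No result of \cite{MT} and no partition theorem is assumed.

\section{Mathematical background}

Sections 2 and 3 take place in ZF. Filters are always proper. A topology is perfect as soon as it has a base of sets which are empty or infinite. In a perfect $T_1$ space, finite sets are closed and nowhere dense.

We begin with Hoffmann-J{\o}rgensen's passage from maximal topologies to Mammen spaces (cf.\ \cite[Section 3.2]{MT}).

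\begin{lemma}\label{l.max}
Let $\T$ be a maximal perfect topology on $X$, and let $S\subseteq X$.

(a) If $S\cap O$ is empty or infinite for every open $O$, then $S$ is open.

(b) $S\setminus\interior(S)$ is closed and nowhere dense.
\end{lemma}

\begin{proof}
(a) The sets $O$ and $S\cap O$, for $O\in\T$, form a base of a perfect topology, which must equal $\T$.

(b) By (a), cofinite sets are open. A dense set therefore meets each non-empty open set in infinitely many points, and so is open by (a). Thus every set with empty interior, such as $S\setminus\interior(S)$, is closed.
\end{proof}

\begin{corollary}[Hoffmann-J{\o}rgensen]\label{c.mammen}
If $\T$ is a maximal perfect topology on $U\neq\emptyset$ which is Hausdorff, and $\mathcal C$ is the family of nowhere dense sets, then $(U,\T,\mathcal C)$ is a complete Mammen space.
\end{corollary}

\begin{proof}
The family $\mathcal C$ is an ideal containing all singletons and no non-empty open set. This gives (2) and (3) of Definition \ref{d.mammen}, and Lemma \ref{l.max}(b) gives completeness.
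\end{proof}

\section{Theorem B: Maximal perfect topologies from ultrafilters}\label{s.B}

The plan is to describe two ways of refining a topology, and to show that a topology which neither of them changes is maximal. The two refinements are modelled on the two steps in the proof of the Ellis--Numakura lemma on idempotents. It was Di Nasso and Tachtsis \cite{DT,Tachtsis} who saw that Zorn's lemma can be replaced in that proof by a recursion along ultrafilters chosen in advance. The link between idempotent ultrafilters and maximal topologies is familiar for groups; see \cite[Chapter 9]{HS}.

\subsection{Two refinements}
Let $\T$ be a perfect $T_1$ topology on $X$. Suppose that for each $x\in X$ we are given an ultrafilter $\U_x$ on $X$ which contains all neighbourhoods of $x$ and all dense open sets. For $S\subseteq X$, put
$$
S^*=\{x\in X: S\in\U_x\}.
$$
The map $S\mapsto S^*$ preserves finite intersections and complements. We have $O\subseteq O^*$ for open $O$, and hence, taking complements, $S^*\subseteq\overline S$ for all $S$. If $S$ is nowhere dense, and in particular if $S$ is finite, then $S^*=\emptyset$. Define
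\begin{align*}
\T'&=\{S\subseteq X: S\subseteq S^*\},\\
\T''&=\text{the topology generated by }\T\cup\{S^*:S\subseteq X\}.
\end{align*}

\begin{lemma}\label{l.refine}\

(a) $\T'$ is a perfect topology containing $\T$.

(b) If $\T'=\T$, then $\T''$ is perfect.

(c) If $\T'=\T''=\T$, then $\T$ is a maximal perfect topology.
\end{lemma}

\begin{proof}
Part (a) is immediate from the properties just listed. Assume now that $\T'=\T$; topological terms will refer to $\T$. We observe:
\begin{quote}
$(\dagger)$ If $O$ is open and disjoint from $S^*$, then every $W$ with $O\setminus S\subseteq W\subseteq O$ is open and dense in $O$.
\end{quote}
Indeed, $W\subseteq O\subseteq O^*\setminus S^*\subseteq W^*\subseteq\overline W$.

(b) The sets $P\cap S^*$ with $P\in\T$ and $S\subseteq X$ form a base of $\T''$. Suppose $P\cap S^*$ is finite. Then $O=P\setminus S^*$ is open and dense in $P$, and by $(\dagger)$ so is $O\setminus S$. Hence $P\cap S$ is nowhere dense, and $P\cap S^*\subseteq(P\cap S)^*=\emptyset$.

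(c) Let $S$ belong to a perfect topology containing $\T$. The set $O=X\setminus S^*=(X\setminus S)^*$ is open, since $\T''=\T$. If there were $x\in S\cap O$, then $W=(O\setminus S)\cup\{x\}$ would be open by $(\dagger)$, and $W\cap S=\{x\}$ would belong to a perfect topology. So $S\subseteq S^*$, that is, $S\in\T'=\T$.
\end{proof}

\subsection{The equivalence}

\begin{proof}[Proof of Theorem B]
``$\Longrightarrow$'': Fix a perfect topology on a set $X\ne\emptyset$. We first choose all the ultrafilters we might need. Let $I$ be the set of pairs $i=(\T,x)$, where $\T$ is a perfect $T_1$ topology on $X$ and $x\in X$. The neighbourhoods of $x$ and the dense open sets of $\T$ generate a filter $\F_i$. The sets
$$
\{f\in X^I: f(i)\in S\}\qquad(i\in I,\ S\in\F_i)
$$
have the finite intersection property, as one sees by changing finitely many values of a constant function. Take one ultrafilter on $X^I$ containing them all. For each $i$, its image under $f\mapsto f(i)$ is an ultrafilter extending $\F_i$. With these ultrafilters, $\T'$ and $\T''$ are defined simultaneously for all perfect $T_1$ topologies $\T$ on $X$.

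Let $\T_0$ be generated by the given topology and the cofinite sets; it is perfect and $T_1$. Let $\T_{\xi+1}=\T_\xi'$ if $\T_\xi'\neq\T_\xi$, and $\T_{\xi+1}=\T_\xi''$ otherwise. At a limit stage, take the topology whose base is the union of the earlier ones. By Lemma \ref{l.refine}(a) and (b), this is an increasing sequence of perfect $T_1$ topologies. By Hartogs' theorem, $\T_{\xi+1}=\T_\xi$ for some $\xi$, and then $\T_\xi$ is maximal by Lemma \ref{l.refine}(c).

\medskip

``$\Longleftarrow$'' (not needed for Theorem A): Let $\F$ be a filter on $X$. We may assume $\bigcap\F=\emptyset$, as otherwise a principal ultrafilter extends $\F$. Then $\F\cup\{\emptyset\}$ is a perfect topology. Pass to a maximal perfect extension, fix $x\in X$, and let
$$
\U=\{S\subseteq X: S\cup\{x\}\text{ is a neighbourhood of }x\}.
$$
This is a filter containing $\F$. Suppose $X\setminus S\notin\U$. Then $x$ is in the closure of $S\setminus\{x\}$, and hence, by Lemma \ref{l.max}(b), in the closure of $O=\interior(S\setminus\{x\})$. By Lemma \ref{l.max}(a), $O\cup\{x\}$ is open, so $S\in\U$. Thus $\U$ is an ultrafilter.
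\end{proof}

\section{Theorem A: Ultrafilters in $\hod^{V[G]}(A)$}\label{s.A}

What remains to be proved is:

\begin{theorem}[Halpern--L\'evy \cite{HaLe}]\label{t.ul}
The ultrafilter lemma holds in the first Cohen model.
\end{theorem}

Theorem A follows at once. Its first assertion is obtained by applying Theorem B inside the model. For the second, extend the usual topology of $\mathbb Q$, inside the model, to a maximal perfect topology. The extension is still Hausdorff, so Corollary \ref{c.mammen} applies.

\subsection{The model and the continuity lemma}
Let $V$ be a model of ZFC, and let $G$ be generic over $V$ for the finite partial functions from $\omega\times\omega$ to $2$. Put $a_i(m)=(\bigcup G)(i,m)$ and $A=\{a_i:i\in\omega\}$. By genericity, the $a_i$ are distinct and $A$ is dense in $2^\omega$. We give $A$ the subspace topology, and call the sets $\{a\in A:u\subset a\}$, for $u\in2^{<\omega}$, \emph{basic}. There are countably many basic sets, and each is infinite.

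From now on we work in $V[G]$, where Choice holds. For a finite injective sequence $s$ from $A$, let $\od[A,s]$ be the class of sets definable from ordinals and the two parameters $A$ and $s$. The first Cohen model $N=\hod^{V[G]}(A)$ consists of the sets which lie hereditarily in $\bigcup_s\od[A,s]$. We use the textbook facts that $N$ is a transitive model of ZF, definable from $A$, and that $\od[A,s]$ has a well-ordering definable from $A$ and $s$ \cite[Chapter 13]{Jech}.

The following lemma is standard, and goes back to \cite{HaLe}.

\begin{lemma}[Continuity]\label{l.cont}
Let $R\subseteq A^m$ belong to $\od[A,s]$. If the entries of $t\in R$ are distinct and do not occur in $s$, then $R$ contains a neighbourhood of $t$.
\end{lemma}

\begin{proof}
By absorbing $s$ into $t$, we may assume that $s$ is empty. Let $t=(a_{i_1},\dots,a_{i_m})$, and let $p\in G$ force that $(\dot a_{i_1},\dots,\dot a_{i_m})$ satisfies the definition of $R$. Extending $p$ within $G$, we may assume that its domain is $l\times k$, where $l>i_1,\dots,i_m$ and the sequences $a_i\restrict k$ for $i<l$ are distinct.

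Suppose $a_{i'_j}\restrict k=a_{i_j}\restrict k$ for all $j$. Then the $i'_j$ are distinct, and for each $j$ either $i'_j=i_j$ or $i'_j\geq l$. Let $\pi$ be the permutation of $\omega$ which exchanges each $i_j$ with $i'_j$ and fixes all other numbers. The sequence $(a_{\pi(i)})_{i\in\omega}$ is generic, extends $p$, and yields the same $V[G]$ and the same $A$. Hence $(a_{i'_1},\dots,a_{i'_m})\in R$.
\end{proof}

In particular, Choice fails in $N$: a well-ordering of $A$ in $\od[A,s]$ would define a singleton $\{a\}\subseteq A$ with $a$ not occurring in $s$.

\subsection{A partition lemma}
A \emph{box} is a product $B=B_1\times\dots\times B_d$ of basic sets, its \emph{sides}. For $n\geq1$, an \emph{$n$-grid} in $B$ is an element $g=(g_1,\dots,g_d)$ of the space
$$
B^{(n)}=B_1^n\times\dots\times B_d^n.
$$
The \emph{points} of $g$ are the tuples $(g_1(i_1),\dots,g_d(i_d))\in B$, where $i_1,\dots,i_d<n$. Given a colouring of $B$, a grid \emph{has colour $e$} if all its points do.

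\begin{lemma}\label{l.grid}
For every box $B$ and every colouring $c:B\to 2$, there are a box $C\subseteq B$ and $e<2$ such that, for all $n\geq1$, the grids of colour $e$ are dense in $C^{(n)}$.
\end{lemma}

This is a form of the Halpern--L\"auchli theorem \cite{HaLa}; compare the principle $\mathsf{FPG}_d$ of Lambie-Hanson and Zucker \cite{LZ}, who also work with filters of dense sets. Our proof descends from Harrington's forcing proof of that theorem (see \cite{Dobrinen} and especially \cite[Section 10]{Moore}), which Ransom \cite{Ransom} has adapted to prove Theorem \ref{t.ul}. We make two simplifications. A maximal filter of dense sets takes the place of forcing. And the finite size of the grid we look for is assigned to each possible outcome in advance, so that Harrington's homogenization of conditions, usually done with the Erd\H os--Rado theorem, reduces to the following.

\begin{lemma}\label{l.delta}
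Let $\Gamma$ and $\Sigma$ be countable sets, and let $n:\Gamma\to\omega\setminus\{0\}$. For each $\alpha\in\omega_1\times\dots\times\omega_d$, let $\gamma_\alpha\in\Gamma$, and let $p_\alpha$ be a finite function with values in $\Sigma$. Then there are $\gamma\in\Gamma$ and $H=H_1\times\dots\times H_d$, with $H_j\subseteq\omega_j$ of size $n(\gamma)$, such that $\gamma_\alpha=\gamma$ for all $\alpha\in H$ and $\bigcup_{\alpha\in H}p_\alpha$ is a function.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l.delta}]
We use induction on $d$, the case $d=0$ being trivial. For each $\beta<\omega_d$, apply the induction hypothesis with the last coordinate fixed at $\beta$. There are at most $\aleph_{d-1}$ possible outcomes $(\gamma,H_1,\dots,H_{d-1})$, so uncountably many $\beta$ have the same one. For these $\beta$, let $q_\beta$ be the finite function $\bigcup\{p_\alpha:\alpha\in H_1\times\dots\times H_{d-1}\times\{\beta\}\}$. By the $\Delta$-system lemma \cite[Theorem 9.18]{Jech}, for uncountably many of these $\beta$ the domains of the $q_\beta$ pairwise intersect in one fixed finite set. As $\Sigma$ is countable, we can find $n(\gamma)$ such indices $\beta$ for which the $q_\beta$ agree on that set. Let $H_d$ consist of these indices.
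\end{proof}

\begin{proof}[Proof of Lemma \ref{l.grid}]
Let $\Gamma$ be the countable set of pairs $(C,e)$, where $C\subseteq B$ is a box and $e<2$. If the lemma fails, then for each $\gamma=(C,e)$ there are $n(\gamma)\geq1$ and a non-empty open set $O_\gamma\subseteq C^{(n(\gamma))}$ containing no grid of colour $e$.

Consider the product space
$$
Z=B_1^{\omega_1}\times\dots\times B_d^{\omega_d}.
$$
A \emph{condition} is a finite function $p$ which assigns basic sets $p(j,\xi)\subseteq B_j$ to some pairs $(j,\xi)$ with $\xi<\omega_j$. Let $[p]$ be the set of $z\in Z$ such that $z_j(\xi)\in p(j,\xi)$ for all these pairs. The sets $[p]$ are non-empty and form a base of $Z$. By Zorn's lemma, let $\D$ be maximal among the filters on $Z$ which consist of dense sets.

For each $\alpha\in\omega_1\times\dots\times\omega_d$ there are $e_\alpha<2$, a condition $p_\alpha$ and $D_\alpha\in\D$ such that
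\begin{equation}\label{eq.decide}
c(z_1(\alpha_1),\dots,z_d(\alpha_d))=e_\alpha\quad\text{for all }z\in[p_\alpha]\cap D_\alpha.
\end{equation}
To see this, let $S$ be the set of $z$ for which the left side is $0$. If $S\cap D$ is dense for all $D\in\D$, then $S\in\D$ by maximality, and we take $e_\alpha=0$ and $D_\alpha=S$. Otherwise some $[p_\alpha]$ misses some $S\cap D_\alpha$, and we take $e_\alpha=1$.

Extending $p_\alpha$, we may assume that its domain contains each $(j,\alpha_j)$. Put
$$
\gamma_\alpha=\bigl(p_\alpha(1,\alpha_1)\times\dots\times p_\alpha(d,\alpha_d),\ e_\alpha\bigr)\in\Gamma.
$$
Lemma \ref{l.delta} gives $\gamma=(C,e)$ and $H$. Then $q=\bigcup_{\alpha\in H}p_\alpha$ is a condition, and $q(j,\xi)=C_j$ for all $\xi\in H_j$. For $z\in Z$, regard $z\restrict H=(z_1\restrict H_1,\dots,z_d\restrict H_d)$ as an $n(\gamma)$-grid by listing each $H_j$ in increasing order. All that $q$ demands of this grid is that it lie in $C$, so the open set
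$$
\{z\in[q]: z\restrict H\in O_\gamma\}
$$
is non-empty. Since $H$ is finite, $\bigcap_{\alpha\in H}D_\alpha$ is dense, and so contains some $z$ from this open set. By (\ref{eq.decide}), $z\restrict H$ is a grid of colour $e$ in $O_\gamma$, a contradiction.
\end{proof}

\subsection{Extending filters}
Like Halpern and L\'evy, we show that a filter which is maximal among definable filters is an ultrafilter.

\begin{proof}[Proof of Theorem \ref{t.ul}]
Let $\F_0$ be a filter on $X$ in the sense of $N$, that is, a filter of the Boolean algebra $\mathcal B=\mathcal P(X)\cap N$ with $\F_0\in N$. Fix $s$ with $X,\F_0\in\od[A,s]$, and call the members of $\od[A,s]$ \emph{definable}. Run through the definable filters of $\mathcal B$ in their definable well-order, keeping each one that contains $\F_0$ and all those kept before. The union $\F$ of the filters kept is definable, contains $\F_0$, and is maximal among definable filters of $\mathcal B$. As a definable subset of $N$, it belongs to $N$.

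Suppose that $W\in\mathcal B$ and that neither $W$ nor $X\setminus W$ is in $\F$. The set $W$ has a definition from ordinals, $A$, $s$ and some $t\in A^d$, where $d\geq1$ and the entries of $t$ are distinct and do not occur in $s$. Letting $t$ vary, we obtain a definable map $w_0:A^d\to\mathcal B$ with $w_0(t)=W$. (Use the value $\emptyset$ wherever the definition does not produce a member of $\mathcal B$.) Put $w_1(r)=X\setminus w_0(r)$. By Lemma \ref{l.cont}, there is a box $B$ containing $t$ such that
$$
w_0(r),\,w_1(r)\notin\F\quad\text{for all }r\in B.
$$
Shrinking $B$, we may assume that its sides are pairwise disjoint and contain no entry of $s$.

In $V[G]$, extend $\F$ to an ultrafilter $\U$ of $\mathcal B$, and colour each $r\in B$ by the $e<2$ for which $w_e(r)\in\U$. Let $C$ and $e$ be given by Lemma \ref{l.grid}.

\medskip

{\bf Claim:} $\F\cup\{w_e(r):r\in C\}$ has the finite intersection property.

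\medskip

Any finitely many members of $C$ are among the points of a grid in $C$ whose entries are all distinct. So if the claim fails, then for some $n$ the definable set
$$
R=\Bigl\{g\in C^{(n)}: X\setminus\bigcap\{w_e(r): r\text{ is a point of }g\}\in\F\Bigr\}
$$
contains a grid with distinct entries. By Lemma \ref{l.cont}, $R$ has non-empty interior, and so it contains a grid of colour $e$. For this grid the displayed intersection belongs to $\U$, while its complement belongs to $\F\subseteq\U$. This is impossible, and the claim follows.

The family in the claim is definable, since $C$ is determined by $A$ and finitely many finite binary sequences. It therefore generates a definable filter strictly larger than $\F$, a contradiction. So $\F$ is an ultrafilter in $N$.
\end{proof}

This completes the proof of Theorem A.

\begin{remark}\label{r.compare}
The argument in \cite[Section 5]{MT} uses no partition lemma, and we should explain why we have not followed it in this respect. There are two steps in it which we are unable to justify.

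First, its inductive step assumes that a topology is maximal among the perfect \emph{topologies} in $\od[A,s]$, and argues that no single \emph{set} in $\od[A,s^\frown a]$ can be added to it. To continue the induction one needs maximality among the topologies in $\od[A,s^\frown a]$. This does not follow directly, because a non-empty definable family need not have a definable member; $A$ itself is an example.

Second, \cite[Lemma 5.4]{MT} is used there to vary a finite set $F'\subseteq A$ while an open set $v$ and points $x_1,\dots,x_n$ stay fixed. That lemma requires $F'$ to avoid the parameters defining $v,x_1,\dots,x_n$, which has not been arranged.

Neither issue arises above. All $d$ parameters of $W$ vary together, and the definition of $R$ mentions $\F$ but no particular member of it.
\end{remark}

\section{Open questions}

Theorem B settles the strength of the extension principle, but not that of the existence of a single complete Mammen space \cite[Question 3]{MT}. For a countable universe, the proof in Section \ref{s.B} needs only a function which assigns to each filter on $\omega$ an ultrafilter extending it. By \cite[Proposition 3.4]{DT}, such a function exists if every filter on $\mathbb R$ extends to an ultrafilter. In the other direction, the proof of Theorem B extracts a non-principal ultrafilter from any maximal perfect topology on $\omega$. We do not know whether this can be reversed:

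\begin{question}
In ZF, does a non-principal ultrafilter on $\omega$ suffice to obtain a maximal perfect Hausdorff topology on $\omega$, or at least a complete Mammen space with universe $\omega$?
\end{question}

\end{document}
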